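\documentclass[twoside,a4paper,12pt,centertags]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[bookmarks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\dom}{\mathsf{D}}
\newcommand{\pd}{\partial}
\newcommand{\ev}{{\mathrm{even}}}
\newcommand{\od}{{\mathrm{odd}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\im}{Im}

\title[Well posedness by reflection]{Well posedness by reflection for non symmetric divergence form equations with a jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Axelsson's theorem that the Dirichlet, regularity and Neumann
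problems in the upper half plane, for the non symmetric coefficients of Kenig, Koch, Pipher
and Toro, have $L_p$ invertible boundary equations except at one value of the parameter.
Rotating the even part of a vector field turns the underlying first order operator into that
of the Laplace equation, so that no resolvent or Cauchy kernel has to be computed.
\end{abstract}

\maketitle

\section{Introduction}

For a real but non symmetric elliptic matrix $A(x)$, the solvability in $L_p$ of boundary
value problems (BVP's) for $\divv A(x)\nabla U(t,x)=0$ in the half plane depends on $p$.
Kenig, Koch, Pipher and Toro~\cite{KKPT} solved the Dirichlet problem for large $p$, and
Kenig and Rule~\cite{KR} solved the Neumann and regularity problems for $p$ close to $1$.
Both papers show that the range of exponents depends on $A$, by means of the coefficients
$$
  A_k:=\begin{bmatrix} 1 & ks\\ -ks & 1\end{bmatrix}=I-ksJ,
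  \qquad s(x):=\sgn(x),\qquad
  J:=\begin{bmatrix} 0&-1\\ 1&0\end{bmatrix},\qquad k\in\R .
$$
Fix $1<p<\infty$ and let $1/p+1/q=1$. The Lax--Milgram solutions for $A_k$ violate the
non-tangential $L_p$ estimates if $k>\tan(\frac\pi{2q})$ for the Dirichlet problem, if
$k<-\tan(\frac\pi{2p})$ for the regularity problem, and if $k>\tan(\frac\pi{2p})$ for the
Neumann problem. Axelsson~\cite{Ax} discovered that the boundary equation method of Auscher,
Axelsson and Hofmann~\cite{AAH} nevertheless gives solutions with these estimates, for every
$k$ other than the threshold itself. Our purpose is to give a simpler proof of his theorem.

We first recall the method. Let $\R^2_+$ be the half plane $t>0$, let $e_0$ and $e_1$ be the
unit vectors in the $t$ and $x$ directions, and write $F=F_0e_0+F_1e_1$ and $F_t=F(t,\cdot)$.
All functions are complex valued. In terms of $F=\nabla U$, the equation is the system
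\begin{equation}\label{eq:system}
  \divv A_kF=0,\qquad \curl F=0 .
\end{equation}
Solved for the $t$-derivative it becomes $\pd_tF+T_kF=0$, where
$$
  T_kf:=\begin{bmatrix} ksf_0'+(f_1-ksf_0)'\\ -f_0'\end{bmatrix},\qquad
  \dom(T_k):=\{f\,;\ f_0\in H^1(\R),\ (A_kf)_1\in H^1(\R)\}.
$$
Lemma~\ref{lem:reflection} will confirm that $T_k$ is self-adjoint and injective in
$L_2(\R;\C^2)$. The Cauchy singular integral, Hardy projection and Cauchy extension are
$$
  E_k:=\sgn(T_k),\qquad E_k^+:=\tfrac12(I+E_k),\qquad (C_k^+h)_t:=e^{-t|T_k|}E_k^+h .
$$
They act on $L_p$ by continuous extension from $L_2\cap L_p$, see Theorem~\ref{thm:cauchy}.
One sets $F:=C_k^+h$ and $f:=E_k^+h$, where $h$ is built from a scalar unknown
$\psi\in L_p(\R)$ as follows.
\begin{itemize}
\item For the Dirichlet problem (Dir-$A_k,p$) with datum $u\in L_p$, take
$h=A_k^*(\psi e_0)$ and $U=F_0$. The boundary equation is $f_0=u$.
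\item For the regularity problem (Reg-$A_k,p$) with datum $u'\in L_p$, take
$h=A_k^*(\psi e_1)$ and $\nabla U=F$. The boundary equation is $f_1=u'$.
\item For the Neumann problem (Neu-$A_k,p$) with datum $\phi\in L_p$, take
$h=\psi e_0$ and $\nabla U=F$. The boundary equation is $(A_kf)_0=f_0+ksf_1=\phi$.
\end{itemize}
These are the ansatzes of \cite[Proposition 3.4]{Ax}. As in that paper, a BVP is called
\emph{well posed in the $L_\infty(L_p)$ sense} if the map from $\psi$ to the datum is an
isomorphism of $L_p(\R)$. We write $N_*(F)(x_0):=\sup_{|x-x_0|<t}|F(t,x)|$, where values on
the line $x=0$ are understood as one sided limits. Constants $C$ depend only on $p$ and $k$.

\begin{thm}\label{thm:main}
Let $1<p<\infty$ and $k\in\R$.
\begin{itemize}
\item[\rm(i)] (Dir-$A_k,p$) is well posed in the $L_\infty(L_p)$ sense if and only if
$k\ne\tan(\frac\pi{2q})$. Its solution then satisfies $\|N_*(U)\|_p\le C\|u\|_p$, and
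$U_t\to u$ in $L_p$ as $t\to0^+$.
\item[\rm(ii)] (Reg-$A_k,p$) is well posed in the $L_\infty(L_p)$ sense if and only if
$k\ne-\tan(\frac\pi{2p})$. Its solution then satisfies $\|N_*(F)\|_p\le C\|u'\|_p$, and
$F_t\to f$ in $L_p$ as $t\to0^+$, with $f_1=u'$.
\item[\rm(iii)] (Neu-$A_k,p$) is well posed in the $L_\infty(L_p)$ sense if and only if
$k\ne\tan(\frac\pi{2p})$. Its solution then satisfies $\|N_*(F)\|_p\le C\|\phi\|_p$, and
$F_t\to f$ in $L_p$ as $t\to0^+$, with $f_0+ksf_1=\phi$.
\end{itemize}
\end{thm}

The ``if'' statements, with the estimates, make up \cite[Theorem 1.2]{Ax}. The proof given
there computes the kernel of the resolvent of $T_k$, derives from it the kernels of
$(1+t^2T_k^2)^{-1}$ and $tT_k(1+t^2T_k^2)^{-1}$, and integrates these to find the kernels of
$E_k$ and $C_k^+$. It then inverts the boundary equations within a family of weighted singular
integrals.

All these kernel computations can be replaced by one observation: \emph{a solution which is
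odd in $x$ is harmonic, and if a solution $U$ is even in $x$, then $A_k\nabla U$ is the
gradient of a harmonic function.} In operator form, this says that $T_k$ is conjugate to
$T_0$, by a unitary map which only mixes the values at $x$ and $-x$. The estimates are
therefore those of the Poisson integral, and the three boundary equations can be read off from
a single matrix identity. To invert them, it is enough to see that one scalar symbol does not
vanish. The weighted singular integrals are not needed.

Apart from \cite{Ax}, the closest work is that of Kim~\cite{Kim} on the Dirichlet problem for
$A_k$ in the unit disk. He computes the Hardy projections from an explicit basis of
eigenfunctions, and then uses the reflection in the interface to reduce the boundary equation
to $s$ times the Hilbert transform, acting on symmetric functions. This is the analogue of our
operator $K$. Discontinuous gauge transformations are also a known way of obtaining unitary
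equivalences between Dirac operators with singular interactions, see Mas~\cite{Mas}. To our
knowledge, the equivalence of $T_k$ and $T_0$ has not been used before. In
Section~\ref{sec:inv}, the logarithmic change of variable is the classical Mellin technique for
corners, as in Fabes, Jodeit and Lewis~\cite{FJL}. Both it and the resulting symbol appear in
\cite[Proposition 3.6]{Ax}. Lemma~\ref{lem:bv} is Stechkin's multiplier inequality, see
\cite[Chapter 3]{Duo}. From \cite{Ax} and \cite{AAH} our proof takes only the definitions.

\section{Reflection of Cauchy integrals}\label{sec:cauchy}

In this section we express $E_k$ and $C_k^+$ through the Hilbert transform
$H\psi(x):=\frac1\pi\,\mathrm{p.v.}\!\int\frac{\psi(y)}{x-y}\,dy$ and the Poisson kernel $P_t$.
These are the Fourier multipliers $-i\sgn(\xi)$ and $e^{-t|\xi|}$. We quote two classical facts
for $1<p<\infty$, see \cite[Chapters I and III]{Gar}. First, $H$ is bounded on $L_p(\R)$.
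Second, if $g\in L_p(\R)$ and $G_t=P_t*g$, then $\|N_*(G)\|_p\le C\|g\|_p$ and $G_t\to g$ in
$L_p$ as $t\to0^+$.

Both $H$ and multiplication by $s$ interchange even and odd functions, and $H^*=-H$. Hence we
can define a parity preserving operator $K$, bounded on each $L_p(\R)$, which together with its
adjoint is given by
\begin{equation}\label{eq:K}
  K\psi=\begin{cases} sH\psi, & \psi \text{ odd},\\ H(s\psi), & \psi\text{ even},\end{cases}
  \qquad\qquad
  -K^*\psi=\begin{cases} H(s\psi), & \psi \text{ odd},\\ sH\psi, & \psi\text{ even}.\end{cases}
\end{equation}

\begin{thm}\label{thm:cauchy}
The operators $E_k$ and $C_k^+$ extend continuously to $L_p(\R;\C^2)$, and
\begin{equation}\label{eq:matrix}
  A_kE_k=\begin{bmatrix} kK & -H\\ H & -kK^*\end{bmatrix}.
\end{equation}
If $h\in L_p(\R;\C^2)$ and $F=C_k^+h$, then $\|N_*(F)\|_p\le C\|h\|_p$, and $F_t\to E_k^+h$ in
$L_p$ as $t\to0^+$. Moreover, $F$ and $\pd_tF$ are locally bounded in $\R^2_+$.
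\end{thm}

Let $\rho f(x):=f_0(-x)e_0-f_1(-x)e_1$. We call a vector field \emph{even} if $\rho f=f$ and
\emph{odd} if $\rho f=-f$. Thus $f_0$ has the parity of the field and $f_1$ has the opposite
parity. Since $\rho$ anticommutes with each of $s$, $J$ and $\pd_x$, it commutes with $A_k$ and
with $J\pd_x$. The matrix $R:=(1+k^2)^{-1/2}A_k$ is a rotation at each $x\neq0$, so
$$
  Vf:=f^{\od}+Rf^{\ev}
$$
is unitary on $L_2$, with inverse $V^{-1}f=f^{\od}+R^{-1}f^{\ev}$. Clearly
\begin{equation}\label{eq:pointwise}
  |V^{\pm1}f(x)|\le|f(x)|+|f(-x)|,
\end{equation}
so $V$ and $V^{-1}$ are also bounded on $L_p$.

\begin{lem}\label{lem:reflection}
We have $T_k=V^{-1}T_0V$, with equality of domains.
\end{lem}

\begin{proof}
The domains of $T_k$ and $T_0$ are invariant under $\rho$, so even and odd fields can be treated
separately. Both domains consist of fields which are $H^1$ on each half line, and $V^{\pm1}$
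preserves this property. Let $f$ be such a field, and note that an even scalar function has no
jump at $0$.

If $f$ is odd, then $f_1$ and $(A_kf)_1$ are even functions. So each of the statements
$f\in\dom(T_k)$ and $f\in\dom(T_0)$ says exactly that $f_0$ has no jump at $0$.

If $f$ is even, then $f_0$ and $(A_kf)_0$ are even functions. So each of the statements
$f\in\dom(T_k)$ and $A_kf\in\dom(T_0)$ says exactly that $(A_kf)_1$ has no jump at $0$.

Hence $V\dom(T_k)=\dom(T_0)$. On each half line, both $T_k$ and $T_0$ act as $-J\pd_x$, and $R$
is a constant matrix commuting with $J$. Therefore $VT_k=T_0V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cauchy}]
The symbol $-i\xi J$ of $T_0$ is Hermitian with square $\xi^2I$. So $T_0$ is self-adjoint and
injective, $E_0=JH$, and $e^{-t|T_0|}$ is convolution with $P_t$. By
Lemma~\ref{lem:reflection} and the spectral theorem, $E_k=V^{-1}JHV$ and
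$$
  E_k^+h=V^{-1}g,\qquad F_t=V^{-1}(P_t*g),\qquad\text{where } g:=\tfrac12(I+JH)Vh .
$$
These formulae give the extensions to $L_p$, the convergence of $F_t$, and the local bounds.
With $G_t=P_t*g$, the inequality \eqref{eq:pointwise} shows that
$N_*(F)(x)\le N_*(G)(x)+N_*(G)(-x)$, which gives the maximal estimate.

Since $JH$ commutes with $\rho$, the operator $E_k$ equals $JH$ on odd fields and
$A_k^{-1}JHA_k$ on even fields. Using $A_k=I-ksJ$ and $J^2=-I$, we get
$$
  A_kE_kh=\begin{cases} A_kJHh=JHh+ksHh, & h\text{ odd},\\
                        JHA_kh=JHh+kH(sh), & h\text{ even}.\end{cases}
$$
The field $\psi e_0$ has the parity of $\psi$, and $\psi e_1$ has the opposite parity. By
\eqref{eq:K}, the last term is therefore $k(K\psi)e_0$ for $h=\psi e_0$, and $-k(K^*\psi)e_1$
for $h=\psi e_1$. This is \eqref{eq:matrix}.
\end{proof}

\section{Invertibility of boundary equations}\label{sec:inv}

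We now read off the boundary equations from \eqref{eq:matrix}, and find when they are
invertible.

\begin{prop}\label{prop:equations}
For every $\psi\in L_p(\R)$, each of the three ansatzes gives a weak solution $U$ of
$\divv A_k\nabla U=0$ in $\R^2_+$. The boundary equations are
$$
  u=\tfrac12(I+kK^*)\psi,\qquad u'=\tfrac12(I-kK)\psi,\qquad \phi=\tfrac12(I+kK)\psi .
$$
\end{prop}

\begin{proof}
For $h\in L_2$, the spectral theorem shows that $F=C_k^+h$ solves $\pd_tF+T_kF=0$, and thus
\eqref{eq:system} in the sense of distributions. By density and Theorem~\ref{thm:cauchy},
\eqref{eq:system} also holds for $h\in L_p$. So $F$ is the gradient of a locally Lipschitz weak
solution. Furthermore, $\nabla F_0=\pd_tF$ is locally bounded and
$\divv A_k\nabla F_0=\pd_t\divv A_kF=0$. So $F_0$ is a weak solution as well.

The Neumann operator is the upper diagonal entry of $A_kE_k^+=\frac12(A_k+A_kE_k)$. The
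Dirichlet and regularity operators are the upper and lower diagonal entries of
$E_k^+A_k^*=(A_kE_k^+)^*$. By \eqref{eq:matrix}, the diagonal entries of $A_kE_k^+$ are
$\frac12(I+kK)$ and $\frac12(I-kK^*)$.
\end{proof}

\begin{rem}
Treating even and odd $\psi$ separately, one finds that
$$
  K\psi(x)=s(x)H\psi(x)-\frac1\pi\int_\R\frac{\psi(y)}{|x|+|y|}\,dy .
$$
This is the operator called $K$ in \cite{Ax}. Since $K$ commutes with $s$, our equations are the
same as those of \cite[Proposition 3.4]{Ax}.
\end{rem}

Write $\hat g(\xi)=\int g(\tau)e^{-i\xi\tau}d\tau$, and let $n(D)$ denote the Fourier multiplier
with symbol $n$.

\begin{lem}\label{lem:bv}
If $n\in C^1(\R)$ and $n'\in L_1(\R)$, then $n(D)$ is bounded on $L_p(\R)$.
\end{lem}

\begin{proof}
We have $n(\xi)=n(-\infty)+\int n'(\eta)\chi_{(\eta,\infty)}(\xi)\,d\eta$. The operator
$\chi_{(\eta,\infty)}(D)$ equals $e^{i\eta\tau}\frac12(I+iH)e^{-i\eta\tau}$, whose $L_p$ norm does
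not depend on $\eta$. Now apply Minkowski's inequality.
\end{proof}

\begin{prop}\label{prop:invertible}
For $k\in\R$, the operator $I+kK$ is invertible on $L_p(\R)$ if and only if
$k\ne\tan(\frac\pi{2p})$.
\end{prop}

\begin{proof}
Multiplication by $s$ commutes with $K$ and interchanges even and odd functions, so it suffices
to consider $K$ on odd functions. We identify these with $L_p(\R)$ through the isomorphism
$S\psi(\tau):=e^{\tau/p}\psi(e^\tau)$. With $\zeta:=1/p-i\xi$, we have
$\widehat{S\psi}(\xi)=\int_0^\infty x^{\zeta-1}\psi(x)\,dx$.

Let $\psi\in C_0^\infty(\R\setminus\{0\})$ be odd. Its Cauchy integral
$\Phi(z):=\frac1{\pi i}\int\frac{\psi(y)}{y-z}\,dy$ is holomorphic for $\im z>0$, satisfies
$\Phi(z)=O(1/(1+|z|))$, and has continuous boundary values $\psi+iH\psi$. Since $H\psi$ is even,
$$
  \Phi(\pm x)=\pm\psi(x)+iK\psi(x),\qquad x>0 .
$$
Cauchy's theorem gives $\int_\R z^{\zeta-1}\Phi(z)\,dz=0$, where $0\le\arg z\le\pi$, because the
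half circles of radius $r$ contribute $O(\min(r^{1/p},r^{1/p-1}))$. Put
$w:=e^{i\pi\zeta}=e^{i\pi/p}e^{\pi\xi}$. As $(-x)^{\zeta-1}=-wx^{\zeta-1}$ for $x>0$, the identity
reads
$$
  (1+w)\,\widehat{S\psi}(\xi)+i(1-w)\,\widehat{SK\psi}(\xi)=0 .
$$
Thus, on $C_0^\infty(\R)$,
$$
  SKS^{-1}=m(D),\qquad m(\xi):=i\,\frac{1+w}{1-w}.
$$
The symbol $m$ is smooth, $m(\pm\infty)=\mp i$, and $m'=2\pi iw/(1-w)^2$ is integrable. By
Lemma~\ref{lem:bv} and density, $SKS^{-1}=m(D)$ on all of $L_p$. Since
$\im m=(1-|w|^2)/|1-w|^2$, the only real value of $m$ is $m(0)=-\cot(\frac\pi{2p})$.

If $k\ne\tan(\frac\pi{2p})$, it follows that $n:=1+km$ is bounded away from zero. Then
$(1/n)'=-km'/n^2$ is integrable, and by Lemma~\ref{lem:bv} the operator $(1/n)(D)$ is a bounded
inverse of $n(D)$ on $L_p$.

If $k=\tan(\frac\pi{2p})$, then $n(0)=0$. Take $g\ne0$ with $\hat g\in C_0^\infty$, and let
$g_\epsilon(\tau):=\epsilon^{1/p}g(\epsilon\tau)$. Then $\|g_\epsilon\|_p=\|g\|_p$, whereas
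$\|n(D)g_\epsilon\|_p=\|n(\epsilon D)g\|_p\to0$ as $\epsilon\to0^+$, since
$n(\epsilon\xi)\hat g(\xi)\to0$ in $C_0^\infty$. So $n(D)$ is not invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Proposition~\ref{prop:invertible} to the three equations in
Proposition~\ref{prop:equations}. For the Neumann problem it applies as it stands, and for the
regularity problem we replace $k$ by $-k$. For the Dirichlet problem we replace $p$ by $q$, since
$I+kK^*$ on $L_p$ is the adjoint of $I+kK$ on $L_q$. This gives the three exceptional values.
For any other $k$, the norm $\|h\|_p\le C\|\psi\|_p$ is bounded by a constant times the $L_p$ norm
of the datum. Theorem~\ref{thm:cauchy} then gives the maximal estimates and the convergence
$F_t\to f$, and in particular $U_t\to f_0=u$ for the Dirichlet problem.
\end{proof}

\end{document}
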